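# Exact minimax rates and penalties for Gaussian mixtures of experts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known uniform risk bounds for softmax-gated Gaussian mixtures of experts, and for Gaussian mixtures with unknown covariances, carry a factor $\log n$. We determine the true order in $n$. If the mixing weights are bounded below, or if the ratio of the largest to the smallest admissible variance is less than 2, the minimax risk is of order $1/n$. If the weights are free and the ratio is at least 2, it is of order $K\log\log n/n$ for $K\ge2$ experts. Maximum likelihood attains both rates, in squared Hellinger and in Kullback–Leibler loss, for every design. Penalized likelihood attains them adaptively, through an oracle inequality with the Kullback–Leibler divergence on both sides and no assumption on the true density. A penalty of order $\log\log n$ also recovers the number of experts almost surely, with no prior upper bound. The $1/n$ rate rests on a general theorem: after normalization in $L^2(\mu)$, a compact analytic family of functions has an envelope whose norm is bounded independently of $\mu$.

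## 1. Model and results

### 1.1 The model

We observe independent pairs $(X_i,Y_i)\in\mathcal X\times\mathbb R^p$, $i\le n$, where $Y_i$ has conditional density $s_0(\cdot\mid X_i)$. The design is arbitrary: the $X_i$ may be deterministic or have different laws. Let $\mu$ be the average of their laws, let $\nu=\mu\otimes\mathrm{Leb}$, and put
$$h^2(s,t)=\int(\sqrt s-\sqrt t)^2\,d\nu,\qquad \mathrm{KL}(s,t)=\int s\log\frac st\,d\nu .$$
Recall that $h^2\le \mathrm{KL}$ for conditional densities.

Fix a measurable feature map $z:\mathcal X\to\mathcal Z=[-1,1]^d$, a cube $\mathcal A=[-T,T]^q$, and numbers $0<\lambda_-\le\lambda_+$. Fix a gate $w(\alpha,z)\in\mathbb R$ and an expert mean $v(\alpha,z)\in\mathbb R^p$, both real-analytic near $\mathcal A\times\mathcal Z$. Write $\Phi_{v,\Sigma}$ for the Gaussian density. The model $\mathcal S_K$ consists of the conditional densities
$$s_\theta(y\mid x)=\frac{\sum_{k=1}^K\pi_k\,e^{w(\alpha_k,z(x))}\,\Phi_{v(\alpha_k,z(x)),\Sigma_k}(y)}{\sum_{k=1}^K\pi_k\,e^{w(\alpha_k,z(x))}},$$
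where $\pi$ is a probability vector, $\alpha_k\in\mathcal A$ and $\lambda_-I\preceq\Sigma_k\preceq\lambda_+I$. Its number of parameters is of order $K$.

Let $\mathcal S_K^\circ$ be the submodel with $\pi_k=1/K$. In it all logits, including any intercept in $w$, are bounded. Call a set $S\subset\mathcal S_K$ **tame** if $S\subset\mathcal S_K^\circ$ or $\lambda_+<2\lambda_-$.

The polynomial and finite-dictionary models of Montuelle, Le Pennec and Cohen [1] are subsets of $\mathcal S_K^\circ$: take the monomials or dictionary elements as features. The setting also includes neural gates and experts with analytic activations, and ordinary Gaussian location-scale mixtures.

### 1.2 Previous results

The oracle inequality of [1] requires a penalty of order $(C+\log n)\times$ dimension. Following [2], it controls only a bounded surrogate of KL, the Jensen–Kullback–Leibler divergence. The authors use a penalty without $\log n$ in their experiments, suspect that their bound is pessimistic, and give no minimax analysis.

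To my knowledge, dimension $\times\log n/n$ is still the best uniform squared Hellinger bound for mixtures with unknown covariances [3, 4] and for mixtures of experts [5, 6]. Superfluous logarithms have been removed for *location* mixtures, by Gassiat and van Handel [7], Doss, Wu, Yang and Zhou [9], Chen and Wu [10], Hundrieser and Manole [11], and Wang and Li [12]. They have also been removed for mixtures of known components [13]. Singular learning theory [14] gives $1/n$ asymptotics for analytic models at a fixed true distribution, but not uniformly.

Strongly consistent order selection with no prior bound is known for location mixtures [8]. For mixtures of experts fitted by least squares, Mendes [15] proves consistency in probability of BIC among $o(\log n)$ candidate orders.

### 1.3 New results

Put $\ell(u)=\log\log(16+u)$. Then $\ell\ge1$, and $\ell(au)\le\ell(u)+\log a$ for $a\ge1$. Unless stated otherwise, constants depend only on $w,v,\mathcal A,\mathcal Z,\lambda_\pm$. They do not depend on $n$, $K$, $s_0$ or the design. Estimators are assumed measurable.

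**Theorem 1 (oracle inequality).** There are constants $\kappa$, $C$ and a sequence $(C_K)_{K\ge1}$ with the following property. Let $(S_m)$ be a countable collection with $S_m\subset\mathcal S_{K_m}$, and let $x_m\ge0$ satisfy $\sum_m e^{-x_m}\le\Xi$. Put
$$D_m=\begin{cases}\min\{C_{K_m},\,K_m\ell(n)\}&\text{if }S_m\text{ is tame},\\ K_m\,\ell(n)&\text{otherwise.}\end{cases}$$
Suppose that $\mathrm{pen}(m)\ge\kappa(D_m+x_m)$. Let $(\hat m,\hat s)$ maximize $\sum_i\log s(Y_i\mid X_i)-\mathrm{pen}(m)$ over $m$ and $s\in S_m$, up to an error $\eta\ge0$. Then for every $n$, every design and every $s_0$,
$$\mathbb E\,\mathrm{KL}(s_0,\hat s)\le C\left[\inf_m\Big\{\inf_{s\in S_m}\mathrm{KL}(s_0,s)+\frac{\mathrm{pen}(m)}n\Big\}+\frac{\Xi+\eta}{n}\right].$$

So for the polynomial and dictionary collections of [1] with $K\le K_{\max}$, the $\log n$ can be deleted from the penalty, and the surrogate loss can be replaced by KL itself.

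For lower bounds we assume that the model contains constant experts, as all the usual examples do.

**(I)** There is $b>0$ such that for every $a\in[0,b]$, some $\alpha\in\mathcal A$ has $w(\alpha,\cdot)\equiv0$ and $v(\alpha,\cdot)\equiv(a,0,\dots,0)$.

**Theorem 2 (minimax rates).** Assume (I) and fix any design. Let $R_n(S)=\inf_{\hat s}\sup_{s_0\in S}\mathbb E\,\mathcal L(s_0,\hat s)$, where $\mathcal L$ is $h^2$ or KL and the infimum is over all estimators.

1. For each fixed $K$, $R_n(\mathcal S_K^\circ)\asymp1/n$. If $\lambda_+<2\lambda_-$, then also $R_n(\mathcal S_K)\asymp1/n$.
2. If $\lambda_+\ge2\lambda_-$, then uniformly over $n\ge n_0$ and $2\le K\le(\log n)^{1/5}$,
$$R_n(\mathcal S_K)\asymp\frac{K\log\log n}{n}.$$

The maximum likelihood estimator attains these rates.

This appears to be new even for a mixture of two univariate normals with means in $[-1,1]$ and variances in $[1,\Lambda]$. The minimax risk there is of order $1/n$ if $\Lambda<2$, and of order $\log\log n/n$ if $\Lambda\ge2$.

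**Theorem 3 (number of experts).** Let the pairs be i.i.d., and let $S_K$ denote either $\mathcal S_K$ or $\mathcal S_K^\circ$. Suppose that $s_0$ agrees $\nu$-a.e. with a member of some $S_K$, and let $K_0$ be the least such $K$. Suppose that $\mathrm{pen}_n(K)=o(n)$ for each $K$, and that for all large $n$
$$\mathrm{pen}_n(K)-\mathrm{pen}_n(K_0)\ge\kappa K\ell(n)\quad\text{for all }K>K_0,$$
where $\kappa$ is a sufficiently large constant. Then almost surely, for all large $n$, $K_0$ is the unique maximizer over $K\ge1$ of $\sup_{s\in S_K}\sum_i\log s(Y_i\mid X_i)-\mathrm{pen}_n(K)$.

Whatever $K_0$ is, this applies to BIC and to the penalty $2\kappa K^2\ell(n)$. By Theorems 1 and 2, when $\lambda_+\ge2\lambda_-$ the latter is both strongly consistent and rate-optimal on every $\mathcal S_K$ with $K\ge2$.

The tame case rests on the following result, which does not involve mixtures.

**Theorem 4 (analytic families).** Let $G$ be holomorphic near a compact product $\Theta\times Z\subset\mathbb C^q\times\mathbb C^d$. There is $C_G<\infty$ such that for **every** probability measure $\mu$ on $Z$,
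$$\int\sup_{\theta}\frac{|G(\theta,z)|^2}{\|G(\theta,\cdot)\|^2_{L^2(\mu)}}\,\mu(dz)\le C_G .$$
The supremum is over the $\theta\in\Theta$ with nonzero denominator, and is $0$ if there are none.

**Limits of the results.** The constants $C_K$ are not explicit, and the leading constant in Theorem 1 is not 1. Analyticity covers the examples of [1], but not every class allowed by its abstract entropy assumption.

### 1.4 Notation

A bracket is a pair of measurable functions $0\le s^-\le s^+$, and its size is $h(s^-,s^+)$. Let $H(\delta,S)$ be the logarithm of the least number of brackets of size at most $\delta$ that cover $S$. Put $S(t,r)=\{s\in S:h(s,t)\le r\}$.

Since $s_\theta$ is continuous in $\theta$, suprema over subsets of $\mathcal S_K$ may be computed over countable subsets. Taking the pointwise infimum and supremum therefore gives the following fact.

**(B)** If every pair $s,s'$ in a set $S\subset\mathcal S_K$ satisfies $|\sqrt s-\sqrt{s'}|\le E$ $\nu$-a.e., then $S$ lies in one bracket of size at most $\|E\|_{L^2(\nu)}$.

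## 2. Local entropy in general

**Proposition 5.** For $t\in\mathcal S_K$ and $0<\delta\le r$,
$$H(\delta,\mathcal S_K(t,r))\le CK\{\log(r/\delta)+\ell(1/\delta)\}.$$

*Proof.* As $h\le\sqrt2$ on $\mathcal S_K$, we may assume $r\le2$. Let $0<\epsilon\le\min(\delta^2,1/3)$ and $0<\gamma\le1$, to be chosen at the end.

*Step 1: clearing the denominator.* Describe an expert by $a=(\alpha,\Sigma^{-1},\log\det\Sigma)$, which ranges over a bounded subset of some $\mathbb R^{q'}$. Then $\theta=(\pi,a_1,\dots,a_K)$ has $d_K=K(q'+1)$ coordinates. Write $g_a=e^{w}$ and $g_a\Phi_{v,\Sigma}=e^{U_a}$, where
$$U_a=w-\tfrac12(y-v)^\top\Sigma^{-1}(y-v)-\tfrac12\log\det(2\pi\Sigma).$$
With $Z_\theta=\sum_k\pi_kg_{a_k}$ and $\psi_a=e^{U_a}-tg_a$, we have
$$F_\theta:=Z_\theta\,(s_\theta-t)=\sum_k\pi_k\psi_{a_k}.$$
The function $Z_\theta$ is bounded above and away from zero. It is Lipschitz in $\theta$ for the norm $\|\theta\|=\sum_k|\pi_k|+\max_k|a_k|$. These bounds do not depend on $K$.

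*Step 2: polynomial approximation.* Put $\Lambda=\log(1/\epsilon)$. We claim that there is a polynomial $a\mapsto\tilde\psi_a$ of degree $L\le C\Lambda^2$, with coefficients in $L^1(\nu)$, and a function $\rho$ such that
$$|\psi_a-\tilde\psi_a|\le\rho\ \text{ for all }a,\qquad\int\rho\,d\nu\le\epsilon .$$

Since $e^{U_a}\le Ce^{-c|y|^2}$, we may replace $e^{U_a}$ by $0$ for $|y|>C\sqrt\Lambda$, at a cost of $\epsilon/2$. On the remaining ball, $-C\Lambda\le U_a\le C$. Fix a constant $B\ge1$. By Bernstein's theorem on approximation of analytic functions, $w$ and $v$ are uniformly within $\epsilon^B$ of polynomials in $(\alpha,z)$ of degree $O(\Lambda)$. Likewise, $\exp$ is within $\epsilon^B$ of a Taylor polynomial of degree $O(\Lambda)$ on $[-C\Lambda,C\Lambda]$.

Composing these polynomials approximates $g_a$ everywhere, and $e^{U_a}$ on the ball, with degree $O(\Lambda^2)$ and error at most $C\Lambda\epsilon^B$. The ball has volume $O(\Lambda^{p/2})$ and $\int t\,d\nu=1$, so a large enough $B$ proves the claim.

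Let $V\subset L^1(\nu)$ be spanned by $t$ and the coefficients of $\tilde\psi$. Its dimension satisfies $N\le1+(L+1)^{q'}$, which does not depend on $K$. The map $\theta\mapsto\tilde F_\theta=\sum_k\pi_k\tilde\psi_{a_k}\in V$ is polynomial of degree at most $L+1$, and $|F_\theta-\tilde F_\theta|\le\rho$.

*Step 3: a basis adapted to the Hellinger ball.* Define
$$\Psi(F)=\int\frac{F^2}{t+|F|}\,d\nu .$$
The integrand is convex and even in $F$, and increasing in $|F|$. We have
$$\|F\|_1-1\le\Psi(F)\le\|F\|_1,\qquad\Psi(\lambda F)\le\lambda^2\Psi(F)\quad(\lambda\ge1),$$
and hence $\Psi(F+F')\le2\Psi(F)+2\Psi(F')$. Also $\Psi(s-t)\le4h^2(s,t)$, because $(\sqrt s+\sqrt t)^2\le4(t+|s-t|)$.

Consequently, if $h(s_\theta,t)\le r$, then $\tilde F_\theta$ lies in $\mathcal B=\{F\in V:\Psi(F)\le Cr^2\}$. This set is a compact neighbourhood of $0$ in $V$. Choose $e_1,\dots,e_N\in\mathcal B$ with maximal absolute determinant. By Cramer's rule, every element of $\mathcal B$ has coordinates in $[-1,1]$ in this basis. Let $\beta_i(\theta)$ be the coordinates of $\tilde F_\theta$. They are polynomials of degree at most $L+1$.

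*Step 4: cells.* Classify the $\theta$ with $h(s_\theta,t)\le r$ by the signs of the polynomials $\beta_i(\theta)-j\gamma$, for $i\le N$ and integers $|j|\le1/\gamma$. There are at most $3N/\gamma$ such polynomials. By Warren's bound [23, Corollary 2.1], $M$ real polynomials of degree at most $L'$ in $d'$ variables take at most $(8eL'M)^{d'}$ sign patterns in $\{-,0,+\}^M$.

Refine this classification by a partition of the parameter set into at most $(C/\gamma)^{d_K}$ pieces of $\|\cdot\|$-diameter at most $\gamma$. The number of resulting cells is at most
$$\big(C(L+1)N/\gamma^2\big)^{d_K}.\tag{1}$$
Within a cell, $|\beta_i(\theta)-\beta_i(\theta')|\le\gamma$ and $|1/Z_\theta-1/Z_{\theta'}|\le C\gamma$. Put $W=C(\sum_i|e_i|+\rho/\gamma)$ with $C$ large. Since $s_\theta=t+F_\theta/Z_\theta$, any $s,s'$ from one cell satisfy, a.e.,
$$|s-t|\le W,\qquad|s'-t|\le W,\qquad|s-s'|\le\gamma W .$$

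*Step 5: each cell lies in a small bracket.* Where $W\le t/2$, we have $s,s'\ge t/2$, so $(\sqrt s-\sqrt{s'})^2\le\gamma^2W^2/(2t)$. Where $W>t/2$, we use $(\sqrt s-\sqrt{s'})^2\le\gamma W$. In both cases
$$(\sqrt s-\sqrt{s'})^2\le\frac{3\gamma W^2}{t+W}.$$
By (B), the cell lies in a bracket of squared size at most $3\gamma\Psi(W)\le C(\gamma N^2r^2+\epsilon)$. Choose $\epsilon=c\delta^2$ and then $\gamma=c\delta^2/(Nr)^2$, with $c$ small. The size is then at most $\delta$. Since $\log N+\log(L+1)\le C\ell(1/\delta)$, the count (1) gives the result. ∎

## 3. Proof of Theorem 4

Notation in this section is independent of the rest of the paper.

The integral in Theorem 4 is the *total sensitivity* of Langberg and Schulman [19]. We bound it by showing that any finite weighted set of points $z$ is dominated by boundedly many of them. This is in the spirit of Varadarajan and Xiao [20]. Lemma 6 is a form of a finiteness lemma of Denef and van den Dries [21]. The induction in Lemma 7 adapts Hermann's method, as used by Aschenbrenner [22].

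A **compact family** is a set of germs at $0\in\mathbb C^q$ of the form $\{H(\cdot,z):z\in Z'\}$. Here $Z'$ is compact in some complex Euclidean space, and $H$ is holomorphic near $\{0\}\times Z'$ with values in some $\mathbb C^m$. The members of a compact family are defined and uniformly bounded on a common ball. Finite unions of compact families are compact families, as one sees by placing the parameter sets disjointly in one space. So are finite Cartesian products and polynomial images. Write $\mathbb C\mathcal H$ for the set of scalar multiples of members of $\mathcal H$.

We use that the local ring of holomorphic germs at a point is Noetherian. We also use Krull's theorem: $\bigcap_l(I+\mathfrak m^l)=I$ for every ideal $I$, where $\mathfrak m$ is the maximal ideal.

**Lemma 6.** Let $\mathcal H$ be a scalar compact family. For $f=\sum_\beta f_\beta\theta^\beta$ put $\|f\|=\max_{|\beta|\le k}|f_\beta|$. For a suitable $k$, there are compact families $\mathcal H_1$ and $\mathcal H_0$, with $0\notin\mathcal H_0$, such that every $f\in\mathbb C\mathcal H$ satisfies
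$$\|f\|=0\Rightarrow f=0,\qquad\|f\|\le1\Rightarrow f\in\mathcal H_1,\qquad\|f\|=1\Rightarrow f\in\mathcal H_0 .$$

*Proof.* Write $H=\sum_\beta a_\beta(z)\theta^\beta$ and fix $z_0\in Z'$. In the ring of germs at $(0,z_0)$, let $I$ be the ideal generated by all the $a_\beta$, and let $\mathfrak n=(\theta_1,\dots,\theta_q)$. Take any $k$ such that the $a_\beta$ with $|\beta|\le k$ generate $I$.

The tail $H-\sum_{|\beta|\le k}a_\beta\theta^\beta$ belongs to $I\mathfrak n^{k+1}+\mathfrak n^l$ for every $l$. By Krull's theorem it belongs to $I\mathfrak n^{k+1}$. Thus, near $(0,z_0)$,
$$H(\theta,z)=\sum_{|\beta|\le k}a_\beta(z)H_\beta(\theta,z),\qquad H_\beta-\theta^\beta\in\mathfrak n^{k+1}.\tag{2}$$
Comparing Taylor coefficients in (2) shows that the same $k$ is admissible at all points near $z_0$. By compactness, one $k$ is admissible on all of $Z'$. Cover $Z'$ by finitely many compact sets on which (2) holds with this $k$.

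Every $f\in\mathbb C\mathcal H$ now equals $\sum_{|\beta|\le k}f_\beta H_\beta(\cdot,z)$ for some $z$ in one of these sets. Let $\mathcal H_1$ and $\mathcal H_0$ consist of the sums $\sum u_\beta H_\beta(\cdot,z)$ with $\max|u_\beta|\le1$ and $\max|u_\beta|=1$, respectively. The Taylor coefficients of order at most $k$ of such a sum are the $u_\beta$, so $0\notin\mathcal H_0$. ∎

**Lemma 7.** Let $\mathcal F$ be a compact family of $\mathbb C^m$-valued germs. There are $N$, $C$ and a ball $U$ about $0$ with the following property. For every finite list $g_1,\dots,g_M\in\mathbb C\mathcal F$, there is a set $J$ of at most $N$ indices such that for all $j\le M$ and $\theta\in U$,
$$g_j(\theta)\in\Big\{\sum_{i\in J}\lambda_ig_i(\theta):\ \sum_i|\lambda_i|\le C\Big\}.$$

*Proof.* We use induction on the number $q$ of variables, for all $m$ at once.

Let $r$ be the rank of the matrix $(g_1,\dots,g_M)$ over the field of meromorphic germs. We may assume $r\ge1$. All $r\times r$ minors belong to $\mathbb C\mathcal H$, for a compact family $\mathcal H$ that depends only on $\mathcal F$ and $r$. Apply Lemma 6 to $\mathcal H$ and choose a minor $\Delta$ with the largest $\|\Delta\|$. Say it uses the columns $1,\dots,r$. Cramer's rule gives
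$$\Delta\,g_j=\sum_{i\le r}\Delta_{ji}\,g_i,\tag{3}$$
where each $\Delta_{ji}$ is zero or, up to sign, a minor. After dividing by $\|\Delta\|$, we may assume $\Delta\in\mathcal H_0$ and $\Delta_{ji}\in\mathcal H_1$. If $q=0$, then $|\Delta_{ji}|\le|\Delta|=1$ and we are done.

Let $q\ge1$. Write $\mathcal H_0=\{G_0(\cdot,u):u\in Z_0\}$ and $\mathcal H_1=\{G_1(\cdot,z):z\in Z_1\}$. Fix $u_0\in Z_0$. As $G_0(\cdot,u_0)\ne0$, there are linear coordinates $\theta=(\theta',\tau)$ in which $G_0(0,\tau,u_0)$ vanishes to a finite order $e\ge0$ at $\tau=0$. For each $z_0\in Z_1$, the Weierstrass division theorem in the variables $(\theta,u,z)$ gives, near $(0,u_0,z_0)$,
$$G_1(\theta,z)=Q(\theta,u,z)\,G_0(\theta,u)+\sum_{l<e}\rho_l(\theta',u,z)\,\tau^l$$
with $Q$ and $\rho_l$ holomorphic.

Cover $Z_1$ by finitely many compact neighbourhoods on which such an identity holds, and take a compact neighbourhood of $u_0$ that serves for all of them. Then cover $Z_0$ by finitely many such neighbourhoods. This produces finitely many cases, which depend only on $\mathcal F$ and $r$. In the case containing $\Delta$,
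$$\Delta_{ji}=Q_{ji}\Delta+\sum_{l<e}\rho_{jil}(\theta')\,\tau^l .$$
The $Q_{ji}$ lie in a fixed compact family. The vectors $\rho_j=(\rho_{jil})_{i,l}$ lie in a fixed compact family of $\mathbb C^{re}$-valued germs in $q-1$ variables. By the identity theorem, all these identities hold on a fixed ball.

Put $g_j^*=g_j-\sum_{i\le r}Q_{ji}g_i$. By (3),
$$\Delta(\theta)\,g_j^*(\theta)=\sum_{i\le r,\;l<e}\rho_{jil}(\theta')\,\tau^l\,g_i(\theta).$$
For fixed $\theta$, the right side is a linear function of $\rho_j(\theta')$, and this function is the same for all $j$. The induction hypothesis, applied to the $\rho_j$, gives a set $J'$ of bounded size. (If $e=0$, take $J'$ empty.) On a fixed ball, wherever $\Delta(\theta)\ne0$, each $g_j^*(\theta)$ is then a combination of the $g_k^*(\theta)$, $k\in J'$, with bounded coefficients.

The $Q_{ji}$ are uniformly bounded, so the conclusion holds at these $\theta$ with $J=J'\cup\{1,\dots,r\}$. Such $\theta$ are dense in the ball and the coefficients are bounded, so the conclusion extends to the whole ball. There are finitely many values of $r$ and finitely many cases, so $N$, $C$ and $U$ can be chosen to depend only on $\mathcal F$. ∎

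*Proof of Theorem 4.* Apply Lemma 7 at each point of $\Theta$, take a finite subcover, and unite the index sets. We obtain $N$ and $C$ with the following property. For all points $z_j\in Z$ and weights $b_j>0$, finite in number, there is a set $J$ of at most $N$ indices with
$$\max_j b_j|G(\theta,z_j)|\le C\max_{j\in J}b_j|G(\theta,z_j)|\quad\text{for all }\theta\in\Theta.\tag{4}$$

By continuity in $\theta$ and monotone convergence, it suffices to treat finitely many normalized functions $u_l=G(\theta_l,\cdot)/\|G(\theta_l,\cdot)\|_{L^2(\mu)}$. Let $E=\max_l|u_l|$, let $l(z)$ be the first index attaining the maximum at $z$, and let $\mathfrak S=\int E^2d\mu<\infty$.

Draw $z_0,\dots,z_N$ independently from the law $E^2\mu/\mathfrak S$, and apply (4) with $b_j=1/E(z_j)$. Some index $i$ is not in $J$. Taking $\theta=\theta_{l(z_i)}$ shows that, almost surely,
$$1\le C^2\sum_{i\ne j}\frac{|u_{l(z_i)}(z_j)|^2}{E(z_j)^2},$$
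where the sum is over all ordered pairs. Given $z_i$, each term has expectation $\mathfrak S^{-1}\int|u_{l(z_i)}|^2d\mu=\mathfrak S^{-1}$. Hence $\mathfrak S\le C^2N(N+1)$. ∎

## 4. Local entropy of tame models

Constants in this section may depend on $K$.

Theorem 4 handles the covariate. The next lemma handles the unbounded variable $y$. For $\xi=(\pi_k,v_k,\Sigma_k)_{k\le K}$, write $f_\xi=\sum_k\pi_k\Phi_{v_k,\Sigma_k}$. Its characteristic function $\hat f_\xi(\omega)$ is entire in $\xi$.

**Lemma 8.** Let $\mathcal P$ be a compact set of mixture parameters with $\lambda_-I\preceq\Sigma_k\preceq\lambda_+I$. Assume that $\lambda_+<2\lambda_-$, or that all weights are bounded away from zero on $\mathcal P$. Then there are $\omega_1,\dots,\omega_J\in\mathbb R^p$ and $c,C>0$ such that for all $\xi,\xi'\in\mathcal P$ and $y\in\mathbb R^p$,
$$\Big|\sqrt{f_\xi(y)}-\sqrt{f_{\xi'}(y)}\Big|\le Ce^{-c|y|^2}\sum_{j\le J}\big|\hat f_\xi(\omega_j)-\hat f_{\xi'}(\omega_j)\big| .$$

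*Proof.* By compactness it suffices to prove this for $(\xi,\xi')\in\mathcal P^2$ near a given point $\zeta_0=(\xi_0,\xi_0')$. Put $G_\omega(\xi,\xi')=\hat f_\xi(\omega)-\hat f_{\xi'}(\omega)$. If $f_{\xi_0}\ne f_{\xi_0'}$, then some $G_\omega(\zeta_0)\ne0$, and the claim follows from $\sqrt{f_\xi(y)}\le Ce^{-c|y|^2}$.

Suppose now that $f_{\xi_0}=f_{\xi_0'}=f_0$. Let $\Gamma(y)$ be the maximum of the $2K$ Gaussian densities in $\zeta_0$, including those with zero weight. For some $c_0>0$,
$$\Gamma(y)^2/f_0(y)\le Ce^{-c_0|y|^2}.\tag{5}$$
If the weights are bounded below, this holds because $\Gamma\le Cf_0$. If $\lambda_+<2\lambda_-$, it holds because the left side is at most $C\exp\{-|y|^2/\lambda_++|y|^2/(2\lambda_-)+C|y|\}$.

Put $\epsilon=c_0/6$. The logarithm of a Gaussian density is a quadratic polynomial in $y$ whose coefficients are analytic in the parameters. So there is a small complex ball $U$ about $\zeta_0$ on which the function $F_y(\xi,\xi')=f_\xi(y)-f_{\xi'}(y)$ is holomorphic, and
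$$\sup_U|F_y|\le Ce^{\epsilon|y|^2}\Gamma(y),\qquad f_\xi(y)\ge ce^{-\epsilon|y|^2}f_0(y)\ \text{ on }U\cap\mathcal P^2.\tag{6}$$
We may also assume that $\sup_U|G_\omega|\le Ce^{-c|\omega|^2}$.

Let $I$ be the ideal of germs at $\zeta_0$ generated by all the $G_\omega$. It is generated by finitely many of them, $G_{\omega_1},\dots,G_{\omega_J}$. Put $\Delta=\sum_j|G_{\omega_j}|$.

Let $\mathcal I$ be the space of bounded holomorphic functions on $U$ whose germ lies in $I$. It is closed in the supremum norm. Indeed $I=\bigcap_l(I+\mathfrak m^l)$, and membership of $I+\mathfrak m^l$ is a linear condition on finitely many Taylor coefficients. The closed sets
$$\{F\in\mathcal I:\ |F|\le k\Delta\text{ on }U\cap B(\zeta_0,1/k)\},\qquad k\ge1,$$
cover $\mathcal I$. By Baire's theorem one of them contains a ball of $\mathcal I$. Taking differences and rescaling, we get $|F|\le C\Delta\sup_U|F|$ on a fixed neighbourhood of $\zeta_0$, for all $F\in\mathcal I$.

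By Fourier inversion, $F_y=(2\pi)^{-p}\int e^{-i\omega\cdot y}G_\omega\,d\omega$, and this integral converges in the supremum norm on $U$. So $F_y\in\mathcal I$ for every $y$. Using (6) and then (5), near $\zeta_0$ we obtain
$$\big|\sqrt{f_\xi}-\sqrt{f_{\xi'}}\big|\le\frac{|F_y|}{\sqrt{f_\xi}}\le C\Delta\,e^{3\epsilon|y|^2/2}\frac{\Gamma}{\sqrt{f_0}}\le C\Delta\,e^{-c_0|y|^2/4}.\qquad∎$$

**Proposition 9.** There is $C_K\ge1$ such that for every tame $S\subset\mathcal S_K$, every design, every $t\in S$ and all $0<\delta\le r$,
$$H(\delta,S(t,r))\le C_K\log(er/\delta).$$

*Proof.* It suffices to treat $S=\mathcal S_K^\circ$, and $S=\mathcal S_K$ when $\lambda_+<2\lambda_-$. The parameter set $\Theta$ is then compact. We have $s_\theta(\cdot\mid x)=f_{\xi(\theta,z(x))}$, where $\xi$ is real-analytic near $\Theta\times\mathcal Z$ and maps this set into a set $\mathcal P$ as in Lemma 8. The functions
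$$G_j(\theta,\theta',z)=\hat f_{\xi(\theta,z)}(\omega_j)-\hat f_{\xi(\theta',z)}(\omega_j)$$
extend holomorphically to a neighbourhood of $\Theta^2\times\mathcal Z$.

For densities $f$ and $g$ we have $|\hat f-\hat g|\le\|f-g\|_1\le2\|\sqrt f-\sqrt g\|_2$. Hence $\|G_j(\theta,\theta',z(\cdot))\|_{L^2(\mu)}\le2h(s_\theta,s_{\theta'})$. Apply Theorem 4 to each $G_j$, with the image of $\mu$ under $z$, and insert the result in Lemma 8. We obtain a finite positive function $E$ such that
$$|\sqrt s-\sqrt{s'}|\le h(s,s')\,E\quad\nu\text{-a.e., for all }s,s'\in S,\qquad\|E\|_{L^2(\nu)}\le A.\tag{7}$$
The constant $A\ge1$ does not depend on the design.

The function $(\theta,z,y)\mapsto\sqrt{f_{\xi(\theta,z)}(y)}$ is definable in $\mathbb R_{\mathrm{an},\exp}$, which is o-minimal [24]. Definable families of sets in an o-minimal structure have finite VC dimension [25]. So the subgraphs of the functions $\sqrt s$, $s\in S$, have bounded VC dimension.

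Subtracting a fixed function, dividing by a fixed positive function, and truncating do not increase this dimension. The same bound therefore holds for the functions $(\sqrt s-\sqrt t)/(rE)$, $s\in S(t,r)$, which by (7) take values in $[-1,1]$ a.e. By [26, Theorem 2.6.7], for any probability measure $Q$ and $0<\epsilon<1$, such a class is covered by $(C/\epsilon)^C$ balls of radius $\epsilon$ in $L^2(Q)$.

Take $Q$ proportional to $E^2\nu$. This splits $S(t,r)$ into $(C/\epsilon)^C$ sets of $h$-diameter at most $2\epsilon rA$. By (7) and (B), each lies in a bracket of size at most $2\epsilon rA^2$. Choose $\epsilon=\delta/(2rA^2)$. ∎

## 5. From Hellinger to Kullback–Leibler loss

Jia, Polyanskiy and Wu [16] compared KL and $h^2$ for Gaussian location mixtures by an argument along rays. We use the same idea to obtain an exponential moment. This allows unknown covariances and an arbitrary $s_0$.

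**Lemma 10.** For every conditional density $s_0$ and all $s,t\in\bigcup_K\mathcal S_K$,
$$\mathrm{KL}(s_0,t)\le C\{\mathrm{KL}(s_0,s)+h^2(s_0,t)\}.$$

*Proof.* It suffices to prove this for each fixed $x$. Write $f_0,f,g$ for the densities $s_0,s,t$ at $x$, and put $u=\log(f/g)$. We first show that for a constant $\tau>0$,
$$\int fe^{\tau u}\le1+Ch^2(f,g).\tag{8}$$

The gradient of $\log f$ is a convex combination of the vectors $-\Sigma_k^{-1}(y-v_k)$, and the means $v_k$ are bounded. The same holds for $g$. Along a ray $y=\rho\omega$ with $|\omega|=1$, put $F(\rho)=\rho^{p-1}f(\rho\omega)$. There are then constants $R_0\ge1$ and $\beta,B>0$ such that
$$-B\rho\le(\log F)'(\rho)\le-\beta\rho,\qquad|u'(\rho)|\le B\rho\qquad(\rho\ge R_0).$$
On $\{|y|\le R_0\}$, $u$ is bounded by a constant $u_0$. Fix $u_1>\max(u_0,1+2B)$ and put $\tau=\beta/(2B)$.

Suppose that $u$ reaches $u_1$ on the ray, and let $\rho_0>R_0$ be the first point where it does. Beyond $\rho_0$ we have $(\log F+\tau u)'\le-\beta\rho_0/2$, so
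$$\int_{\rho_0}^\infty Fe^{\tau u}\,d\rho\le CF(\rho_0)/\rho_0 .$$
On $[\rho_0,\rho_0+1/\rho_0]$ we have $\rho\le2\rho_0$, so $u\ge1$ and $F\ge e^{-2B}F(\rho_0)$ there. The last bound is therefore at most $C\int F\mathbf 1_{u\ge1}\,d\rho$. Integrating over rays gives
$$\int_{u>u_1}fe^{\tau u}\le C\int_{u\ge1}f\le Ch^2(f,g),$$
where the last step uses $h^2(f,g)=\int f(1-e^{-u/2})^2$.

Since $\int fe^{-u}=1$,
$$\int fe^{\tau u}-1=\int f\,\{e^{\tau u}-1+\tau(e^{-u}-1)\}.$$
For $u>u_1$ the term in braces is at most $e^{\tau u}$. For $u\le u_1$ it is at most $C(1-e^{-u/2})^2$, because the ratio of the two expressions has finite limits at $0$ and at $-\infty$. This proves (8).

We may assume $\mathrm{KL}(f_0,f)<\infty$. The Donsker–Varadhan inequality and (8) give
$$\tau\int f_0u\le\mathrm{KL}(f_0,f)+\log\int fe^{\tau u}\le\mathrm{KL}(f_0,f)+Ch^2(f,g).$$
To conclude, use $\mathrm{KL}(f_0,g)=\mathrm{KL}(f_0,f)+\int f_0u$ and $h^2(f,g)\le2\mathrm{KL}(f_0,f)+2h^2(f_0,g)$. ∎

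## 6. Proofs of Theorems 1 and 3

The passage from local entropy to likelihood bounds is classical, and we include it for completeness. Let $P=s_0\nu$ be the average law of the observations.

We use Massart's inequality [27, Theorem 6.8] in the following form. Let $\mathcal U$ be a countable class with $P|u|^k\le k!\,r^2/2$ for all integers $k\ge2$. Suppose that for each $\delta>0$ it is covered by $e^{H(\delta)}$ brackets with $P(u^+-u^-)^k\le k!\,\delta^2/2$ for all $k\ge2$. Then for every event $A$ of probability $e^{-x}$,
$$\mathbb E\Big[\sup_{u\in\mathcal U}\sum_{i\le n}\{u(X_i,Y_i)-\mathbb Eu(X_i,Y_i)\}\,\Big|\,A\Big]\le C\Big\{\sqrt n\int_0^r\!\sqrt{H(\delta)}\,d\delta+(1+r)H(r)+r\sqrt{nx}+x\Big\},\tag{9}$$
with an absolute constant $C$.

Put $L_k(s)=\sum_{i\le k}\log\frac{s}{s_0}(Y_i\mid X_i)$.

**Lemma 11.** Let $S\subset\mathcal S_K$ and $D\ge1$. Suppose that
$$H(\delta,S(s_0,r))\le D\log(er/\delta)\quad\text{for }r\ge n^{-1/2},\ 0<\delta\le r.\tag{10}$$
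Then for every $x\ge0$, with probability at least $1-e^{-x}$,
$$L_n(s)+\frac n{32}h^2(s_0,s)\le C_0(D+x)\quad\text{for all }s\in S,$$
where $C_0$ is absolute. For i.i.d. data, the same holds with $L_k$ in place of $L_n$, simultaneously for all $n/2\le k\le n$.

*Proof.* For $f\ge0$ put $u_f=\frac12\log\frac{s_0+f}{2s_0}$ on $\{s_0>0\}$. This is increasing in $f$, and $u_{s_0}=0$. If $a=|u_f-u_g|$, then $e^a-1\le|\sqrt f-\sqrt g|/\sqrt{s_0}$. Since $a^k/k!\le e^a-1-a\le(e^a-1)^2/2$ for $k\ge2$, we get
$$P|u_f-u_g|^k\le k!\,h^2(f,g)/2 .$$
So (9) applies to $\{u_s:s\in S(s_0,r)\}$, with the entropy bound (10).

Concavity of the logarithm gives $\log(s/s_0)\le4u_s$. With $\bar s=(s+s_0)/2$ we have $|\sqrt{\bar s}-\sqrt{s_0}|\ge|\sqrt s-\sqrt{s_0}|/4$, and so
$$Pu_s\le P(e^{u_s}-1)=-\tfrac12h^2(s_0,\bar s)\le-h^2(s_0,s)/32.\tag{11}$$

For nonempty $S(s_0,r)$, let
$$M_k(r)=\sup_{s\in S(s_0,r)}\sum_{i\le k}\{u_s(X_i,Y_i)-\mathbb Eu_s(X_i,Y_i)\}.$$
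Let $r\ge n^{-1/2}$. By (9), (10) and the arithmetic–geometric mean inequality,
$$\mathbb E[M_n(r)\mid A]\le nr^2/512+C\{D+\log(1/\mathbb P(A))\}.$$
(For $r>2$ use $M_n(r)=M_n(2)$.) The sequence $M_k(r)$ is a submartingale. For $A=\{\max_{k\le n}M_k(r)>\lambda\}$, Doob's inequality gives $\mathbb E[M_n(r)\mid A]\ge\lambda$. Therefore
$$\mathbb P\Big(\max_{k\le n}M_k(r)>nr^2/512+C(D+x')\Big)\le e^{-x'}.$$

Apply this with $r_j^2=2^j/n$ and $x'=x+j+1$, for all $j\ge0$. With probability at least $1-e^{-x}$,
$$\max_{k\le n}M_k(r_j)\le2^j/256+C'(D+x)\quad\text{for all }j .$$
Given $s\in S$, take the least $j$ with $h(s_0,s)\le r_j$, so that $2^j\le1+2nh^2(s_0,s)$. For the values of $k$ in the statement, (11) gives $\sum_{i\le k}\mathbb Eu_s(X_i,Y_i)\le-nh^2(s_0,s)/64$. Hence
$$\tfrac14L_k(s)\le\sum_{i\le k}u_s(X_i,Y_i)\le-nh^2(s_0,s)/128+C''(D+x).\qquad∎$$

A nonempty ball $S(s_0,r)$ is contained in $S(t,2r)$ for any $t$ in it. Also $\ell(1/\delta)\le\ell(n)+\log(r/\delta)$ when $r\ge n^{-1/2}$. So Proposition 5 gives (10) with $D=CK\ell(n)$. For tame $S$, Proposition 9 gives (10) with $D=2C_K$.

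*Proof of Theorem 1.* Let
$$\zeta=\sup_m\sup_{s\in S_m}\Big\{L_n(s)+\frac n{32}h^2(s_0,s)-\mathrm{pen}(m)\Big\}.$$
Apply Lemma 11 to each $S_m$, with $x_m+x$ in place of $x$. For $\kappa$ large enough, this gives $\mathbb P(\zeta>C_0x)\le\Xi e^{-x}$, so $\mathbb E\zeta_+\le C_0\Xi$.

For any $m$ and any $s\in S_m$ with $\mathrm{KL}(s_0,s)<\infty$, the definition of $\hat s$ gives
$$\frac n{32}h^2(s_0,\hat s)\le\zeta-L_n(\hat s)+\mathrm{pen}(\hat m)\le\zeta-L_n(s)+\mathrm{pen}(m)+\eta .$$
Take expectations, use $-\mathbb EL_n(s)=n\,\mathrm{KL}(s_0,s)$, and apply Lemma 10 with $t=\hat s$. ∎

*Proof of Theorem 3.* Apply Lemma 11 to $\mathcal S_K$ with $n=2^j$ and $x=2K\ell(2^j)$. The failure probabilities sum over $K\ge1$ to $O(j^{-2})$. By the Borel–Cantelli lemma, if $\kappa$ is large enough, then almost surely for all large $n$,
$$\sup_{s\in\mathcal S_K}L_n(s)<\kappa K\ell(n)\quad\text{for all }K .$$
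As $\sup_{S_{K_0}}L_n\ge0$ almost surely, every $K>K_0$ then has a strictly smaller criterion than $K_0$.

Now let $K<K_0$. The functions $\log(s_\theta/s_0)$ are continuous in $\theta$ on a compact set and bounded in absolute value by $C(1+|y|^2)$. The uniform strong law of large numbers gives
$$n^{-1}\sup_{S_K}L_n\to-\min_{s\in S_K}\mathrm{KL}(s_0,s)<0 .$$
The penalties are $o(n)$, so these finitely many $K$ are eventually rejected too. ∎

## 7. Proof of Theorem 2

The upper bounds follow from Theorem 1 applied to a single model. It suffices to prove the lower bounds for $h^2$.

Rescale $y$ so that $\lambda_-=1$, and decrease $b$ in (I) so that $b\le1$. We use only conditional densities of the form $f(y_1)\prod_{j\ge2}\phi(y_j)$, where $\phi$ is the standard normal density. Divergences between them equal those between the univariate densities $f$, whatever the design.

For part 1, take all experts equal and apply Le Cam's two-point bound to $N(0,1)$ and $N(b/\sqrt n,1)$. This gives $R_n\ge c/n$.

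For part 2, assume $\lambda_+\ge2$. Components with variance just below 2 will supply many nearly orthogonal perturbations of $\phi$. Below, norms are in $L^2(\mathbb R)$, and $n$ exceeds a constant $n_0$.

**The directions.** For $\xi\ge1$, let $e_\xi$ be the square root of the $N(\xi,\xi/b)$ density. Then $\|e_\xi\|=1$, $0\le e_\xi\le1$, and
$$\sqrt{\phi(y)}\,e_\xi(y)\propto\exp\Big\{-\frac{1+b/\xi}{4}\,y^2+\frac b2\,y\Big\}.$$
Thus $\sqrt\phi\,e_\xi$ is $m_\xi=\langle e_\xi,\sqrt\phi\rangle\in(0,1]$ times a normal density. That density has variance $2/(1+b/\xi)\in[1,2)$ and mean $b/(1+b/\xi)\in[0,b]$. It is an admissible component however large $\xi$ is.

Put $R=\frac14\sqrt{\log n}$, $M=\lfloor R^{4/9}\rfloor$ and $\xi_j=R+jR^{5/9}$ for $1\le j\le M$. Write $e_j,m_j$ for $e_{\xi_j},m_{\xi_j}$. The open intervals $I_j$ with centre $\xi_j$ and length $R^{5/9}$ are disjoint and lie in $I=[R,3R]$. Gaussian tail bounds give
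$$\|e_j\mathbf 1_{I_j^c}\|^2\le2e^{-bR^{1/9}/16},\qquad\|\sqrt\phi\,\mathbf 1_I\|^2\le e^{-R^2/2}.$$
Hence, for large $n$,
$$\|e_j\mathbf 1_{I_j^c}\|\le\frac1{8M},\qquad\|\sqrt\phi\,\mathbf 1_I\|\le\frac1{8M}.\tag{12}$$

**The hypotheses.** Let $k=K-1$ and $Q=\lfloor M/k\rfloor$. Since $M\asymp(\log n)^{2/9}$ and $k\le(\log n)^{1/5}$, we have $\log Q\asymp\log\log n$ and $Q\ge16$.

A word in $\{1,\dots,Q\}^k$ has at most $2^kQ^{k/2}$ words within Hamming distance $k/2$. A greedy choice therefore gives at least $(Q/4)^{k/2}\ge Q^{k/4}$ words at mutual distance greater than $k/2$. Read each word as choosing one index from each of $k$ disjoint blocks of size $Q$ in $\{1,\dots,M\}$. We obtain a family $\mathcal J$ of $k$-element sets with
$$\log|\mathcal J|\ge\frac k4\log Q,\qquad|J\triangle J'|>k\quad(J\ne J').$$

Let $\epsilon^2=\log Q/(64n)$, so that $k\epsilon\le1$. For $J\in\mathcal J$ put
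$$f_J=\Big(1-\epsilon\sum_{j\in J}m_j\Big)\phi+\epsilon\sum_{j\in J}\sqrt\phi\,e_j=\phi+\epsilon\sqrt\phi\sum_{j\in J}\bar e_j ,$$
where $\bar e_j=e_j-m_j\sqrt\phi$. Each $f_J$ is an admissible mixture of $K$ normals.

**Information.** The vector $\bar e_j$ is the projection of $e_j$ onto the orthogonal complement of $\sqrt\phi$. By (12) and the disjointness of the $I_j$,
$$\mathrm{KL}(f_J,\phi)\le\int\frac{(f_J-\phi)^2}{\phi}\le\epsilon^2\Big\|\sum_{j\in J}e_j\Big\|^2\le\epsilon^2\big(\sqrt k+\tfrac18\big)^2\le4k\epsilon^2 .$$
Therefore $n\,\mathrm{KL}(f_J,\phi)\le\frac14\log|\mathcal J|$.

**Separation.** On $I$ we have $1/\sqrt\phi\le2e^{9R^2/4}=2n^{9/64}$. So $f_J\le(1+2k\epsilon n^{9/64})\phi\le2\phi$ there. By (12),
$$\|\bar e_j\mathbf 1_I-e_j\mathbf 1_{I_j}\|\le\frac1{4M},\qquad\|e_j\mathbf 1_{I_j}\|\ge\frac78 .$$
For $J\ne J'$ it follows that
$$h^2(f_J,f_{J'})\ge\int_I\frac{(f_J-f_{J'})^2}{8\phi}\ge\frac{\epsilon^2}8\Big(\frac78\sqrt{|J\triangle J'|}-\frac14\Big)^2\ge\frac{k\epsilon^2}{32}.$$

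**Conclusion.** By Fano's inequality, every test among the $f_J$ has average error probability at least $\frac34-\log2/\log|\mathcal J|\ge\frac12$. Given an estimator, consider the test that selects the nearest hypothesis in $h$. When this test errs, the estimator has squared error at least $k\epsilon^2/128$. Hence
$$R_n(\mathcal S_K)\ge\frac{k\epsilon^2}{256}\ge c\,\frac{K\log\log n}{n}.\qquad∎$$

The mechanism resembles Hartigan's divergence of the likelihood ratio for unbounded means [17], but here all parameters stay bounded. The ratio 2 is also the known threshold at which the Fisher information for a mixing weight becomes infinite [18].
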